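# Fully Bayesian multiplicity adjustment controls false discoveries for every design and every sparsity level

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether fully Bayesian variable selection corrects for multiplicity when the inclusion probability $p$ is a fixed unknown number, rather than a draw from its uniform prior. The coefficients are modeled as sums of independent single effects. The design matrix, the error distribution and the effect distribution are known but arbitrary, and all bounds are nonasymptotic. For every $p$, the Bayes factor of a null variable exceeds $x$ with probability at most $1/\{x(1-p)^2\}$. The expected number of false positives obeys the bound available to an oracle, with $p$ replaced by an upper posterior quantile. Thresholding the inclusion probabilities controls false discoveries up to logarithmic factors even if $p$ cannot be estimated, and one logarithm is unavoidable. Among beta priors, only $\mathrm{Be}(1,b)$ yields valid Bayes factors. Empirical Bayes has no comparable guarantee: it can report a single false discovery with near certainty although its estimate of $p$ is consistent.

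## 1. Introduction

This paper concerns the error rates of Bayesian variable selection in linear regression. The usual prior includes each of $m$ variables independently with an unknown probability $p$. Scott and Berger (2010) explained how a uniform prior on $p$ creates an automatic penalty for multiple testing. In their simulation, the number of false positives stayed small as spurious covariates were added. They also showed that replacing $p$ by its marginal maximum-likelihood estimate can change the posterior considerably. Two questions remain. Does the automatic penalty really control false discoveries when the covariates are correlated? And is that control kept by empirical Bayes?

The standard Bayesian argument does not settle the first question. Selecting variables with high inclusion probability controls the false discovery rate on average over the prior [Müller et al. (2004)]. But the uniform prior gives each model size probability $1/(m+1)$. A small average error is therefore compatible with complete failure in the sparse situations for which the adjustment is wanted. The adequacy of this prior is still debated; see Berger, García-Donato and Pericchi (2026) and Womack and Taylor-Rodríguez (2026).

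Existing frequentist theory restricts the design. Bogdan et al. (2011) and Castillo and Roquain (2020) give asymptotic results for independent normal means. Castillo, Schmidt-Hieber and van der Vaart (2015) and Rossell (2022) study posterior concentration under conditions on the design and the signal. Lee and Deb (2026) compare empirical-Bayes and oracle posteriors in a mean-field regime. Ahn, Lin and Mei (2022) obtain finite-sample control by recalibrating posterior quantities with resampled covariates, whose distribution must be known. We know of no finite-sample guarantee for the posterior itself that holds at each $p$ under an arbitrary design.

Our first objective is to give such guarantees. They allow any collinearity and any ratio of $m$ to the sample size, and they do not assume that $p$ is estimable. We bound the tail of each Bayes factor (Theorem 3.2), the expected number of false positives (Theorem 3.4), the proportion of false discoveries (Theorem 4.3) and the familywise error under the null model (Theorem 4.5). The control is not achieved by being overly conservative: the median-probability model is minimax up to a constant factor, apart from the cost of locating the model size (Theorem 5.1).

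Our second objective is to show that these properties are special. Valid Bayes factors require a prior of the form $\mathrm{Be}(1,b)$ among beta priors (Theorem 6.1). Empirical Bayes can fail outright (Theorem 6.2). Its failure is distinct from the collapse to $\hat p\in\{0,1\}$ found by Scott and Berger, and from the lack of merging of joint posteriors studied by Petrone, Rousseau and Scricciolo (2014).

One mechanism underlies the positive results. Adding a random effect to a regression is an operation on the data alone, and a uniform prior on $p$ makes the number of effects geometric, hence memoryless. The closest precedent is the use of right Haar priors. When a nuisance parameter acts through a group, the distribution of the Bayes factor does not depend on it [Berger, Pericchi and Varshavsky (1998), Dass and Berger (2003), Pérez-Ortiz et al. (2024)]. Sparsity acts only through a semigroup, since an effect can be added to the data but not taken out. Invariance is then lost, and a maximal inequality takes its place.

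The scope of the results should be clear. Only $p$ is treated as an unknown hyperparameter, so $g$-priors and an unknown error variance are not covered. Except under the null model, error rates are averaged over the locations and sizes of the effects. Our slab depends slightly on $p$; a fixed slab is treated for models of size $o(\sqrt m)$.

Section 2 gives the model. Section 3 treats Bayes factors and false positives, Section 4 the proportion of false discoveries, and Section 5 risk. Section 6 considers other priors and empirical Bayes, and Section 7 summarizes.

## 2. Preliminaries

### 2.1. Notation

We observe
$$Y=X\beta+\varepsilon\in\mathbb R^n,$$
where $X$ is any fixed matrix with columns $x_1,\dots,x_m$ and $m\ge2$. The error $\varepsilon$ is independent of $\beta$ and has any known distribution on $\mathbb R^n$. An intercept, or other covariates that are always included, may have arbitrary coefficients and can be projected out beforehand.

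We write $*$ for convolution, $E[V;A]$ for $E[V1_A]$, and $H_m=\sum_{r\le m}1/r$. An inequality between measures holds *on $A$* if it holds for every Borel subset of $A$.

### 2.2. Priors for the coefficients

We use the sum-of-single-effects representation of Wang et al. (2020), with a random number of effects:
$$\beta=\sum_{l=1}^{L}\xi_l\,e_{J_l},\qquad L\sim\mathrm{Poisson}(m\lambda),\qquad \lambda=-\log(1-p).\tag{1}$$
Here $e_j$ is the $j$th unit vector. The locations $J_l$ are uniform on $\{1,\dots,m\}$, the sizes $\xi_l$ have a known distribution $G$, and all these variables are independent.

Let $N_j$ be the number of effects on variable $j$, and let $\gamma_j=1\{N_j\ge1\}$. The $N_j$ are independent Poisson$(\lambda)$, so the $\gamma_j$ are independent Bernoulli$(p)$. The prior on models is thus exactly the usual one. Given $\gamma_j=1$, the coefficient has distribution
$$G_p=\frac1{e^\lambda-1}\sum_{i\ge1}\frac{\lambda^i}{i!}\,G^{*i},$$
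which puts weight at least $1-p$ on $G$ itself.

We write $P_p$ for the distribution of all variables when $p\in[0,1)$ is fixed, and $P^\ell$ when $L=\ell$ is fixed. We write $Q$ for the fully Bayesian joint distribution, under which $p\sim\mathrm{Be}(1,b)$. Equivalently, $\lambda$ is exponential with rate $b$. The uniform prior is $b=1$.

The analyst computes posteriors under $Q$, and we evaluate them under $P_p$. Let $\phi_j(Y)=Q(\gamma_j=0\mid Y)$, so that $1-\phi_j$ is the posterior inclusion probability. The numbers of discoveries and of false discoveries at level $\alpha$ are
$$R_\alpha=\#\{j:\phi_j\le\alpha\},\qquad V_\alpha=\#\{j:\phi_j\le\alpha,\ \gamma_j=0\}.$$

We will twice use summation by parts. Suppose that $V\ge0$ and that $R\in\{1,\dots,m\}$ whenever $V>0$. Since $1/R=\sum_{r=R}^{m-1}1/\{r(r+1)\}+1/m$,
$$E[V;R\le r]\le cr\ \text{ for } r=1,\dots,m\quad\Longrightarrow\quad E\Big[\frac{V}{\max(R,1)}\Big]\le cH_m.\tag{2}$$

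## 3. Bayes factors and false positives

### 3.1. A domination lemma

The following is a finite-horizon version of the domination principle for Markov chains, a close relative of the maximal ergodic lemma of Hopf (1954); see Revuz (1984).

**Lemma 3.1.** *Let $S$, $h_0,\dots,h_{u-1}$ and $D_0\le D_1\le\cdots$ be finite measures on $\mathbb R^n$, with $h_{v+1}\le h_v*S$ and $D_v*S\le D_{v+1}$. Suppose that $h_0$ is carried by $A$ and that $\sum_{v<u}h_v\le D_0$ on $A$. Then $\sum_{v<u}h_v\le D_{u-1}$ everywhere.*

*Proof.* Put $T_v=h_0+\dots+h_v$. Clearly $T_0\le D_0$. Suppose that $T_v\le D_v$. On $A$ we have $T_{v+1}\le D_0\le D_{v+1}$. Off $A$,
$$T_{v+1}=h_1+\dots+h_{v+1}\le T_v*S\le D_v*S\le D_{v+1}.\qquad\square$$

Informally, if a null configuration can be mistaken for a nonnull one, the confusion persists when further effects are added to both. A large error at one sparsity level would then be repeated at the higher levels, and the Bayesian average rules this out.

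### 3.2. Validity of Bayes factors

Fix $j$. Let $\nu_j$ be the distribution of $x_J\xi$, where $\xi\sim G$ and $J$ is uniform on the other $m-1$ variables. Let $F_k$ be the distribution of $\varepsilon$ plus $k$ independent draws from $\nu_j$. Given $\gamma_j=0$ and $p$, the data have distribution $F^{(\lambda)}$, the mixture of the $F_k$ over $k\sim\mathrm{Poisson}((m-1)\lambda)$. Hence
$$Q(\gamma_j=0,\,Y\in\cdot)=\int_0^\infty be^{-(b+1)\lambda}F^{(\lambda)}\,d\lambda=\frac{b}{m+b}\,U,\tag{3}$$
where
$$U=\sum_{k\ge0}z^kF_k,\qquad z=\frac{m-1}{m+b}.$$

For any distribution $\tilde G$ on $\mathbb R$, let $\tilde G_j$ be the distribution of $x_j\xi$ with $\xi\sim\tilde G$. Define
$$B_j(\tilde G)=\frac{d(U*\tilde G_j)}{dU}(Y),$$
a ratio of densities with respect to any dominating measure. This is the Bayes factor for $\beta_j\sim\tilde G$ against $\beta_j=0$, with the same prior on the other coefficients under both hypotheses. It can be computed from the posterior; for example, $B_j(G)=E_Q[1\{N_j=1\}/\lambda\mid Y]/\phi_j$.

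**Theorem 3.2.** *For every $\tilde G$, every $p$ and every $x>0$,*
$$P_p\big(B_j(\tilde G)\ge x\mid\gamma_j=0\big)\le\frac{1}{x\,(1-p)^{b+1}}.$$

*Proof.* Let $A=\{y:B_j(\tilde G)\ge x\}$, and fix $k$ and $u$. Take $S=z\nu_j$, let $h_0$ be the restriction of $z^kF_k$ to $A$, and put $h_v=h_0*S^{*v}$. Then $h_v\le z^{k+v}F_{k+v}$, so $\sum_{v<u} h_v\le U$.

Put $D=x^{-1}\,U*\tilde G_j$. We have $U\le D$ on $A$. Also $D*S\le D$, because $U*S=U-F_0$. Lemma 3.1 with every $D_v$ equal to $D$ gives $\sum_{v<u}h_v\le D$. Comparing total masses and letting $u\to\infty$,
$$\frac{z^kF_k(A)}{1-z}\le\frac1{x(1-z)}.$$
Thus $F_k(A)\le z^{-k}/x$. The Poisson average of $z^{-k}$ is $e^{(b+1)\lambda}=(1-p)^{-(b+1)}$. $\square$

A Bayes factor with a composite null ordinarily satisfies such a bound only on average over the nuisance parameter. Here $1/B_j$ is a valid $p$-value at each sparsity level, up to a factor that tends to 1 as $p\to0$. Applying the theorem to $Y-cx_j$, for each $c$, gives confidence sets for a fixed coefficient $\beta_j$. The step-up rule of Benjamini and Yekutieli (2001) also becomes available.

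**Corollary 3.3.** *Let $\hat r$ be the largest $r\ge0$ such that at least $r$ of the $B_j(G)$ are at least $mH_m/(\alpha r)$, and select the $\hat r$ variables with the largest Bayes factors. For every $p$, the false discovery rate is at most $\alpha(1-p)^{-b}$.*

*Proof.* Let $r_j$ be the least positive integer $r$ with $B_j(G)\ge mH_m/(\alpha r)$. A selected variable has $r_j\le\hat r$, so the false discovery proportion is at most $\sum_j1\{\gamma_j=0,\,r_j\le m\}/r_j$. By Theorem 3.2, $P_p(\gamma_j=0,\,r_j\le r)\le(1-p)^{-b}\alpha r/(mH_m)$. Apply (2) and sum over $j$. $\square$

### 3.3. The expected number of false positives

We now turn to the inclusion probabilities, which contain the multiplicity penalty. An oracle who knows $p$ and thresholds at level $\alpha$ makes at most $mp\,\alpha/(1-\alpha)$ false discoveries in expectation. Fix $\delta\in(0,1-\alpha)$, and let $\bar p$ be the smallest $q$ with $Q(p>q\mid Y)\le\delta$.

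**Theorem 3.4.** *For every $p$ and every $q\in(0,1)$,*
$$E_p[V_\alpha;\ \bar p\le q]\le\frac{mq}{(1-q)(1-p)^b}\cdot\frac{\alpha}{1-\alpha-\delta}.$$

*Proof.* Put $\lambda_q=-\log(1-q)$. Then
$$Q(\gamma_j=1,\,p\le q,\,Y\in\cdot)=\int_0^{\lambda_q}be^{-(b+1)\lambda}\sum_{i\ge1}\frac{\lambda^i}{i!}\,F^{(\lambda)}*G_j^{*i}\,d\lambda .$$
Bound $\lambda^i$ by $\lambda_q^i$ and extend the integral to infinity. By (3), this measure is at most
$$\frac q{1-q}\cdot\frac b{m+b}\;U*(G_q)_j .$$
If $\phi_j\le\alpha$ and $\bar p\le q$, then $Q(\gamma_j=1,\,p\le q\mid Y)\ge1-\alpha-\delta$. Comparing with (3),
$$B_j(G_q)\ge\frac{1-q}{q}\cdot\frac{1-\alpha-\delta}{\alpha}.$$
Apply Theorem 3.2, multiply by $P_p(\gamma_j=0)=1-p$, and sum over $j$. $\square$

If $p\to0$, $\delta\to0$ and $q=(1+o(1))p$, this is the oracle's bound, including its constant. As long as the posterior bound $m\bar p$ on the number of signals stays below a constant, the expected number of false positives stays bounded, however many covariates are added. This is the behavior that Scott and Berger observed. The event $\{\bar p\le q\}$ is observable, and it cannot be omitted: if $X=0$ and $b=1$, every $\phi_j$ equals $1/2$.

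### 3.4. A fixed slab

In this subsection only, $Q$ denotes the classical model. That is, $\beta_j=\gamma_j\xi_j$ with $\xi_j\sim G$, and $p$ is uniform. Let $\bar k$ be the smallest $r$ with $Q(|\gamma|>r\mid Y)\le\delta$. Put $\kappa=\alpha/(1-\alpha-\delta)$ and $c_i=\prod_{l=0}^{i-1}\{1-l/(m-1)\}$.

**Theorem 3.5.** *Suppose that the true model is uniformly distributed among those of size $k$. If $r,u\ge1$ and $\max(r,k+u)\le m-1$, then*
$$E[V_\alpha;\ \bar k\le r]\le\kappa r\cdot\frac{m\,(1+r/u)}{(m-1)\,c_r\,c_{k+u}}.$$
*In particular, the expectation is at most $(1+o(1))\kappa r$ if $k$ and $r$ are $o(\sqrt m)$.*

*Proof.* Fix $j$. Let $W_i$ be the random walk that starts at $\varepsilon$ and has steps $\nu_j$, so that $W_i\sim F_i$. Its first $i$ locations are distinct with probability $c_i$. Let $F_i^\circ$ be the distribution of $W_i$ given that event. Then $c_iF^\circ_i\le F_i$, and the true distribution of $Y$ given $\gamma_j=0$ is $F_k^\circ$.

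Up to the common factor $1/\{m(m+1)\}$, the measures $Q(\gamma_j=0,Y\in\cdot)$ and $Q(\gamma_j=1,|\gamma|\le r,Y\in\cdot)$ are $\sum_{i<m}(m-i)F_i^\circ$ and $\sum_{i<r}(i+1)F^\circ_i*G_j$. So on $A=\{\phi_j\le\alpha,\ \bar k\le r\}$,
$$\sum_{i<m}\frac{m-i}{m-1}\,F_i^\circ\le D_0,\qquad\text{where}\quad D_v=\frac{\kappa r}{(m-1)c_r}\sum_{i<r+v}F_i*G_j .$$

Define
$$h_v(\cdot)=\Pr(W_k\in A,\ \text{the first $k+v$ locations are distinct},\ W_{k+v}\in\cdot).$$
Then $h_{v+1}\le h_v*\nu_j$ and $h_v\le c_{k+v}F^\circ_{k+v}$. Since $c_i\le(m-i)/(m-1)$, Lemma 3.1 applies with $S=\nu_j$. The mass of $h_v$ is $c_{k+v}F_k^\circ(A)$, and so
$$u\,c_{k+u}F_k^\circ(A)\le\frac{\kappa r(r+u)}{(m-1)c_r}.$$
Sum over $j$. For the last assertion, use $c_i\ge1-i^2/\{2(m-1)\}$ and choose $u$ with $r\ll u\ll\sqrt m$. $\square$

## 4. The proportion of false discoveries

Theorem 3.4 compares the number of false positives with the fitted model size. When few signals are detectable, it is more informative to compare it with the number of discoveries. We now do so with no condition on the posterior of $p$.

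In Sections 4 and 5 we take $b=1$. Then $Q(L\ge\ell)=\zeta^\ell$, where $\zeta=m/(m+1)$.

### 4.1. Removing effects one at a time

For an interval $I$ of nonnegative integers, put
$$\rho(I)=\sum_{\ell\in I,\ \ell\ge1}\frac{\zeta^\ell}{\ell}\,E^\ell\Big[\max_jN_j\Big].$$
Write $\rho_m$ for this sum over all $\ell\ge1$.

**Lemma 4.1.** *For $1\le\ell\le m$, $E^\ell[\max_jN_j]\le(e+\log m)/\log(em/\ell)$. Moreover,*
$$\rho_m\le(e+\log m)\{3/2+\log\log(em)\}.$$

*Proof.* Under $P^\ell$, each $N_j$ is binomial with mean $\ell/m$. Jensen's inequality and a union bound give $E^\ell[\max_jN_j]\le t^{-1}(\log m+e^t\ell/m)$ for $t>0$. Taking $t=\log(em/\ell)$ proves the first claim.

The function $1/\{x\log(em/x)\}$ decreases on $[1,m]$, so its sum over the integers there is at most $1+\log\log(em)$. For $\ell>m$, take $t=1$. Those terms contribute at most $(e+\log m)\,m^{-1}\sum_{\ell>m}\zeta^\ell=(e+\log m)\zeta^m$, and $\zeta^m\le1/2$. $\square$

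Work under $Q$, and let $Y_\ell=\varepsilon+\sum_{l\le\ell}x_{J_l}\xi_l$, so that $Y=Y_L$. Remove the effects one at a time, beginning with the last. At time $i\le L$, the first $L-i$ effects remain and the current data are $Y_{L-i}$. Call a variable *null at time $i$* if no remaining effect sits on it. Let $\mathcal G_i$ be the $\sigma$-field generated by $Y$, by $\min(L,i)$ and by the effects removed so far.

**Lemma 4.2.**

(a) *On $\{L\ge i\}$, the conditional distribution given $\mathcal G_i$ of the remaining effects, including their number, is the posterior distribution for the data $Y_{L-i}$. The same holds at stopping times.*

(b) *Let $\mathcal A_i$ be a $\mathcal G_i$-measurable set of at most $r$ variables. Consider the times $i<L$ with $L-i\in I$ at which the next effect removed sits on a variable in $\mathcal A_i$. Their expected number is at most $r\rho(I)$.*

*Proof.* (a) Since $L$ is geometric, given $L\ge i$ the collection consisting of $L-i$, $\varepsilon$ and the remaining effects has its original distribution. It is independent of the $i$ removed effects. On this event $\mathcal G_i$ is generated by those effects and $Y_{L-i}$, which proves the claim. For a stopping time, sum over its values.

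(b) Condition on $\mathcal G_i$, on $L-i=\ell$ and on the unordered collection of remaining effects. By exchangeability, the next effect removed is uniform among them. It therefore sits in $\mathcal A_i$ with probability at most $r\max_jN_j/\ell$, where the $N_j$ count the first $\ell$ effects. The count $\ell$ is visited exactly when $L\ge\ell$. This event has probability $\zeta^\ell$ and is independent of the first $\ell$ effects. Sum over $\ell\in I$. $\square$

### 4.2. False discoveries at a fixed sparsity level

The next theorem compares the false discoveries at level $\alpha$ with the discoveries at a more lenient level $\alpha'$. For instance, $R_{1/2}$ is the size of the median-probability model of Barbieri and Berger (2004).

**Theorem 4.3.** *Let $I$ be an interval, let $\theta\in(0,1]$, and put $C=\{Q(L\in I\mid Y)\ge\theta\}$. If $\alpha<\theta\alpha'$, then for every $p$ and every $r\ge1$,*
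$$E_p[V_\alpha;\ R_{\alpha'}\le r,\ C]\le\frac{2\alpha r\{1+\rho(I)\}}{(1-p)(\theta-\alpha/\alpha')}.\tag{4}$$
*In particular, with no restriction on the data,*
$$E_p\Big[\frac{V_\alpha}{\max(R_{2\alpha},1)}\Big]\le\frac{4\alpha H_m(1+\rho_m)}{1-p}.\tag{5}$$

*Proof.* Let $A_j$ be the set of data vectors for which $\phi_j\le\alpha$, $R_{\alpha'}\le r$ and $C$ all hold. Let $\sigma_j$ be the first time $i\le L$ with $Y_{L-i}\in A_j$, and $\sigma_j=\infty$ if there is none. Let $E_j$ be the event that $\sigma_j<\infty$ and $j$ is null at time $\sigma_j$. Put
$$T=\#\{j:\sigma_j<\infty\},\qquad T_I=\#\{j:\sigma_j<\infty,\ L-\sigma_j\in I\}.$$
By Lemma 4.2(a),
$$Q(E_j)\le\alpha\,Q(\sigma_j<\infty),\qquad E_QT_I\ge\theta\,E_QT.\tag{6}$$

We first bound $E_QT$. Let $\tau_j$ be the first time $i\in(\sigma_j,L]$ at which $\phi_j(Y_{L-i})>\alpha'$ and no effect on $j$ has been removed since time $\sigma_j$. If $\tau_j<\infty$ and $j$ is null at time $\tau_j$, then $j$ was already null at time $\sigma_j$. Lemma 4.2(a) at $\tau_j$ therefore gives $\alpha'Q(\tau_j<\infty)\le Q(E_j)$. By (6),
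$$E_Q\,\#\{j:\tau_j<\infty\}\le(\alpha/\alpha')\,E_QT.\tag{7}$$

Call $j$ *active* at time $i$ if $\sigma_j\le i<\tau_j$ and no effect on $j$ has been removed since time $\sigma_j$. At most $r$ variables are active at any time. Indeed, at the latest of their times $\sigma_j$, all of them have $\phi_j\le\alpha'$, while $R_{\alpha'}\le r$.

Follow a variable counted in $T_I$ until the number of remaining effects reaches $\max(\min I-1,0)$. There are three possibilities. It is still active then, which is true of at most $r$ variables. Or $\tau_j<\infty$. Or an effect on it was removed while it was active, at a step that started with a number of effects in $I$. By (6), (7) and Lemma 4.2(b),
$$\theta\,E_QT\le r+(\alpha/\alpha')E_QT+r\rho(I).$$
Since $T\le m$ is bounded, this gives
$$E_QT\le\frac{r\{1+\rho(I)\}}{\theta-\alpha/\alpha'}.\tag{8}$$

Now fix $\ell$. Suppose that $L\ge\ell$, that $Y_\ell\in A_j$, and that none of the $L$ effects sits on $j$. Then $E_j$ occurs. Hence
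$$Q(E_j)\ge P^\ell(\gamma_j=0,\,Y\in A_j)\sum_{v\ge0}(1-\zeta)\zeta^{\ell+v}\Big(1-\frac1m\Big)^v=\frac{\zeta^\ell}2\,P^\ell(\gamma_j=0,\,Y\in A_j).$$
Summing over $j$ and using (6),
$$E^\ell[V_\alpha;\ R_{\alpha'}\le r,\ C]\le2\zeta^{-\ell}\alpha\,E_QT.$$
Inequality (4) follows from (8) and $E_p\zeta^{-L}=e^\lambda=1/(1-p)$. For (5), let $I$ contain all nonnegative integers, take $\theta=1$ and $\alpha'=2\alpha$, and apply (2). $\square$

The right side of (5) is of order $\alpha\log^2m\,\log\log m$ for $p\le1/2$. By comparison, the Bayesian average alone gives a bound of order $\alpha m$ at the null model.

The logarithms disappear in regular problems. If $I=[\ell,4\ell]$ with $1\le\ell\le m^{1-c}$ for a fixed $c>0$, Lemma 4.1 shows that $\rho(I)$ is bounded. So on the event that the posterior locates the number of effects within such a range, a list of length at most $r$ contains $O(\alpha r)$ false discoveries in expectation.

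A small change to the thresholding rule removes the second level from (5).

**Corollary 4.4.** *Put $\alpha_i=2^{-i}\alpha$. Let $i\ge0$ be the smallest index with $R_{2\alpha_i}\le2R_{\alpha_i}$, and select the variables with $\phi_j\le\alpha_i$. For every $p$, the false discovery rate is at most $16\alpha H_m(1+\rho_m)/(1-p)$.*

*Proof.* The index exists because the sequence $R_{\alpha_i}$ is eventually constant. The false discovery proportion is at most $2\sum_iV_{\alpha_i}/\max(R_{2\alpha_i},1)$. Apply (5) to each term. $\square$

### 4.3. The null model

When $\beta=0$, there are no effects to average over. The next result is therefore entirely frequentist, and it holds for whichever $G$ the analyst has chosen.

**Theorem 4.5.** *If $\beta=0$, the probability that some variable has posterior inclusion probability at least $1-\alpha$ is at most $\alpha(1+\rho_m)$.*

*Proof.* Run the removal process under $Q$, keeping at most one variable marked. Whenever no variable is marked and some $\phi_j(Y_{L-i})\le\alpha$, mark the first such $j$. Erase the mark when an effect on that variable is removed.

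By Lemma 4.2(b), the expected number of markings is at most $1+\rho_m$. By Lemma 4.2(a), each marked variable is null at its time of marking with conditional probability at most $\alpha$. So the probability of ever marking a null variable is at most $\alpha(1+\rho_m)$.

At time $L$ the data are $Y_0=\varepsilon$. If $\min_j\phi_j(\varepsilon)\le\alpha$, then some variable carries the mark at that time. No effects remain, and none on this variable has been removed since it was marked. It was therefore null when marked. $\square$

Thus posterior odds of order $\log m\,\log\log m$ suffice to control the familywise error under the null model. A logarithm is necessary, both here and in (5).

**Example 1.** Let $X$ be the $m\times m$ identity and $G$ the point mass at 1. Put $d=\lfloor\log_2m\rfloor+1$ and $a=\alpha/(4e)$, and suppose that $ad\le1/2$. For each $i<d$, with probability $a$, let $\varepsilon$ be the vector of counts of $2^i$ independent uniform draws from $\{1,\dots,m\}$. Otherwise let $\varepsilon=0$. Write $L'$ for the total count in $\varepsilon$.

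Suppose that the entries of $Y$ sum to $2^i$. Given this total, $Y$ is multinomial whatever the value of $L'$. So for $i'\le i$,
$$Q(L'=2^{i'}\mid Y)\le\frac{a\zeta^{-m}}{1-ad}\le2ea.$$
Given $Y$ and $L'$, any particular count comes from the error with probability $L'/2^i$. Hence every $j$ with $Y_j\ge1$ has
$$\phi_j\le2ea\sum_{i'\le i}2^{i'-i}\le\alpha.$$
Under $\beta=0$, a false discovery therefore occurs with probability at least $ad\ge\alpha\log_2m/(4e)$.

## 5. Risk of the median-probability model

A procedure can avoid false discoveries by making no discoveries. We now count errors of both kinds.

Let $\mathcal R(\ell)$ be the expected number of misclassified variables under $P^\ell$ for the median-probability model, which selects $\{j:\phi_j\le1/2\}$. For integers $u\ge1$ and $w\ge0$, let $I$ be the set of nonnegative integers in $[\ell-w,\ell+u+w)$. Let $\mathcal R^*(I)$ be the minimax risk over $\{P^{\ell'}:\ell'\in I\}$, among all procedures. Finally, put
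$$\eta=\inf_C\frac1u\Big\{\sum_{\ell\le\ell'<\ell+u}P^{\ell'}(Y\notin C)+\sum_{\ell'\notin I}\zeta^{\ell'-\ell}P^{\ell'}(Y\in C)\Big\},$$
where the infimum is over Borel sets. This is the weighted error of the best test of whether the number of effects lies in $[\ell,\ell+u)$ or outside $I$.

**Theorem 5.1.** *For all $\ell$, $u$ and $w$,*
$$\mathcal R(\ell)\le e^{2(u+w)/(m-1)}\Big\{2\Big(1+\frac wu\Big)\mathcal R^*(I)+m\eta\Big\}.$$

*Proof.* Fix $j$. For $g\in\{0,1\}$, put
$$M_{g,\ell}=\zeta^\ell P^\ell(\gamma_j=g,\,Y\in\cdot),\qquad M_g=\sum_{\ell\ge0} M_{g,\ell}.$$
Let $S=z\nu_j$, where $z=\zeta(1-1/m)=(m-1)/(m+1)$. Adding an effect that does not sit on $j$ leaves $\gamma_j$ unchanged. Therefore $M_{g,\ell}*S\le M_{g,\ell+1}$ and $M_g*S\le M_g$.

Let $A$ be the set on which the median-probability model declares $\gamma_j=1-g$. On $A$ we have $M_g\le M_{1-g}$. Let $h_0$ be the restriction of $M_{g,\ell}$ to $A$, and put $h_v=h_0*S^{*v}$. Then
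$$\sum_{v<u}h_v\le\sum_{v<u}M_{g,\ell+v},\qquad\sum_{v<u}h_v\le M_{1-g},$$
the second inequality by Lemma 3.1.

Take any procedure $d=(d_1,\dots,d_m)$ and any set $C$. Use the second inequality on $\{d_j=g\}\cap C$ and the first on its complement. The mass of $\sum_{v<u}h_v$ is at least $uz^uM_{g,\ell}(A)$. Adding the cases $g=0$ and $g=1$, we obtain
$$\begin{aligned}uz^u\zeta^\ell\,P^\ell(j\text{ is misclassified})\le{}&\sum_{\ell\le\ell'<\ell+u}\zeta^{\ell'}\big\{P^{\ell'}(d_j\ne\gamma_j)+P^{\ell'}(Y\notin C)\big\}\\&+\sum_{\ell'\ge0}\zeta^{\ell'}P^{\ell'}(d_j\ne\gamma_j,\ Y\in C).\end{aligned}$$

Split the last sum according to whether $\ell'\in I$. The set $I$ has at most $u+2w$ elements, and $\zeta^{\ell'-\ell}\le z^{-w}$ on it. Now sum over $j$, divide by $uz^u\zeta^\ell$, and take the infimum over $d$ and $C$. The result follows from $1/z\le e^{2/(m-1)}$. $\square$

When $w\ll u\ll m$, the factor multiplying the minimax risk is $2+o(1)$. The competing procedure is told the range $I$, whereas the Bayesian is not. Because the bound is multiplicative, it remains informative when the minimax risk is far smaller than the number of signals. For example, if $w=O(u)$, $u=O(m)$, $m\eta\to0$ and some procedure makes $o(1)$ expected errors throughout $I$, then so does the median-probability model.

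## 6. Other priors and empirical Bayes

In this section $G$ is the point mass at 1, the design has integer entries, and the errors are independent and uniform on $(-1/2,1/2)$. Rounding $Y$ then recovers $X\beta$.

### 6.1. Other beta priors

Under a $\mathrm{Be}(a,b)$ prior, define $B_j(G)$ as before, with $U$ replaced by the corresponding measure $Q(\gamma_j=0,Y\in\cdot)$.

**Theorem 6.1.** *For every $a\ne1$ and $b>0$, there is a sequence of problems with $p\to0$ in which $B_j(G)\to\infty$ in probability, given $\gamma_j=0$.*

*Proof.* Take $n=1$, $x_j=d$, and $x_i=1$ for $i\ne j$. Given $\gamma_j=0$, the rounded observation is $K\sim\mathrm{Poisson}((m-1)\lambda)$. The Bayes factor is $w(K-d)/w(K)$, where
$$w(k)=\int_0^\infty\frac{\{(m-1)t\}^k}{k!}\,e^{-(m+b)t}(1-e^{-t})^{a-1}\,dt .$$
Since $te^{-t}\le1-e^{-t}\le t$, we have, uniformly for $0\le k\le2\sqrt m$,
$$w(k)=(1+o(1))\,m^{-a}\,\frac{\Gamma(k+a)}{k!}\asymp m^{-a}(k+1)^{a-1}.$$

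If $a>1$, take $(m-1)\lambda=1$ and $d=-\lfloor\sqrt m\rfloor$. Then $B_j(G)$ is of order $m^{(a-1)/2}$ in probability.

If $a<1$, take $(m-1)\lambda=\sqrt m$ and $d=\lfloor\sqrt m-m^{1/3}\rfloor$. Then $K/\sqrt m$ and $(K-d)/m^{1/3}$ both tend to 1 in probability, so $B_j(G)$ is of order $m^{(1-a)/6}$. $\square$

Together with Theorem 3.2, this shows that a beta prior gives valid Bayes factors in all sparse problems if and only if $a=1$. The statement concerns Bayes factors. It does not say that the other priors must produce many false positives.

### 6.2. Empirical Bayes

Let $\hat p$ maximize the marginal likelihood. The empirical-Bayes inclusion probabilities are $P_{\hat p}(\gamma_j=1\mid Y)$.

**Theorem 6.2.** *There is a sequence of problems with $p\to0$ and $mp\to\infty$ in which $\hat p/p\to1$ in probability, and in which the following all hold with probability at least $1/e-o(1)$:*

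1. *Variable 1 is null.*
2. *Its empirical-Bayes inclusion probability exceeds $1-\exp(-m^{1/4})$, and that of every other variable is $o(1)$.*
3. *Its fully Bayesian inclusion probability, under the uniform prior, is $o(1)$.*

*Proof.* For an integer $v\to\infty$, put $m=v^{15}$, $s=v^{12}$, $h=v^3$, $D=v^8$ and $\lambda=s/m=1/h$. Note that $h/m=1/s$ and $hD=o(s)$. Take $n=2$, with $x_i=(D(h-i),1)'$ for $i\le h$ and $x_i=(1,0)'$ for $i>h$. The rounded data are $(Z,T)$, where
$$T=\sum_{i\le h}N_i\sim\mathrm{Poisson}(1),\qquad Z=K+D\sum_{i\le h}(h-i)N_i,\qquad K=\sum_{i>h}N_i .$$

Parametrize the likelihood by $\mu=-m\log(1-p)$. It is a positive combination of the functions $\mu^\ell e^{-\mu}$, over the totals $\ell$ that are compatible with the data. Any maximizer $\hat\mu$ therefore lies between the smallest and largest compatible totals. These are within $hDT$ of the true $L$. Hence $\hat\mu/s\to1$ and $\hat p/p\to1$ in probability.

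Consider the event that $T=1$, $N_1=0$ and $|K-s|\le s^{0.6}$. Its probability tends to $1/e$. On this event the data have $h$ explanations. The $i$th places one effect on variable $i$ and $k_i=Z-D(h-i)$ effects on the last $m-h$ variables. We have $k_i=k_1+D(i-1)$, and $k_i=(1+o(1))s$ uniformly in $i$. The likelihood is $\sum_{i\le h}f_i(\mu)$, where
$$f_i(\mu)=\frac1m\Big(1-\frac1s\Big)^{k_i}\frac{\mu^{k_i+1}e^{-\mu}}{k_i!}.$$

The function $f_i$ is unimodal with mode $k_i+1$. Write $t(k_i)$ for its maximum. For $k=(1+o(1))s$,
$$\log\frac{t(k+1)}{t(k)}=\log\Big(1-\frac1s\Big)+(k+2)\log\Big(1+\frac1{k+1}\Big)-1=-\frac{1+o(1)}{2s}.$$
So for large $v$ and all $i\ge2$, we have $t(k_i)\le(1-v^{-4}/3)\,t(k_1)$. Also, if $|\mu-k_i-1|\ge D/2$, then
$$f_i(\mu)\le t(k_i)\exp\{-(1+o(1))D^2/(8s)\}\le t(k_1)\,e^{-v^4/9}.$$

Any $\mu$ lies at distance less than $D/2$ from at most one mode. If $|\mu-k_1-1|\ge D/2$, the likelihood is thus at most
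$$t(k_1)\big(1-v^{-4}/3+he^{-v^4/9}\big)<t(k_1).$$
It follows that $|\hat\mu-k_1-1|<D/2$. At $\hat\mu$, the explanations $i\ge2$ have total posterior probability at most $he^{-v^4/9}$, which is less than $\exp(-m^{1/4})$ for large $v$. Each variable beyond the first $h$ has inclusion probability at most $k_h/(m-h)=o(1)$. This proves the second assertion.

Under the uniform prior, explanation $i$ has weight $(k_i+1)(m-h)^{k_i}/(m+1)^{k_i+2}$. Because $hD=o(s)$, these weights agree up to a factor $1+o(1)$. The fully Bayesian inclusion probability of variable 1 is therefore $(1+o(1))/h$. $\square$

In this example empirical Bayes has false discovery rate at least $1/e-o(1)$, even at level $\alpha=\exp(-m^{1/4})$. At that level the fully Bayesian bound (5) tends to zero faster than any power of $m$. The likelihood has many peaks of nearly equal height, all at essentially the correct $p$, and each implicates a different variable. Integration averages over the peaks, while maximization commits to one of them. Consistency of $\hat p$ gives no protection against this.

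## 7. Summary

The automatic multiplicity adjustment of the uniform prior holds at each sparsity level, and not only on average over the prior. In model (1) this is true in finite samples, for every design and every error distribution. The Bayes factors are valid tests, the false positives obey the oracle's bound at the fitted sparsity, and the proportion of false discoveries is controlled up to logarithmic factors. These results rest on the memorylessness of the prior on the number of effects. The guarantee for Bayes factors is lost under beta priors with $a\ne1$, and the control of false discoveries is lost when $p$ is estimated by maximum likelihood.

Several questions remain open. We have not treated $g$-priors or a second unknown hyperparameter, such as the error variance. For a slab that does not depend on $p$, our bound is useful only for models of size up to order $\sqrt m$. Finally, Example 1 shows that one logarithm in (5) is needed, but we do not know the exact order.
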